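\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\J}{{\cal J}}
\newcommand{\ida}{\mathfrak{a}}
\begin{document}

\noindent{\large\bf Global Anomalies to All Orders in the Batalin Vilkovisky Quantization}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the Batalin Vilkovisky (BV) quantization, the anomalous divergence of a Noether current can be obtained at one loop by gauging the rigid symmetry with a compensating field. Existing proofs that the one loop coefficient is exact are tied to particular gauge algebras and, in most cases, to renormalizable interactions. We prove exactness for linear rigid symmetries of general gauge theories, in any dimension. The algebra may be open or reducible, and the action may contain Chern Simons terms, nonrenormalizable vertices, gravity and local supersymmetry. The coefficient is defined as the constant that ends an equivariant descent of the current. We show that it equals its one loop value for every invariant choice of counterterms that solves the master equation. The proof turns all the couplings, including those that break gauge invariance, into external fields with their own BRST transformations. For Yang Mills effective theories we obtain the Adler Bell Jackiw equation to all orders, as an identity between gauge invariant operators.
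\end{abstract}

\vspace{1cm}
\noindent PACS: 03.70.+k, 11.10.Gh, 11.15.-q

\newpage

\section{Introduction}

The field antifield method of Batalin and Vilkovisky (BV) \cite{BV} describes a gauge theory, whatever its algebra, by a single master equation. At one loop this equation can be regularized with Pauli Villars fields \cite{TPN}. A renormalized version, valid at all orders and for open algebras as well, is now available \cite{BD,Hol,FR,Frob}.

Amorim and Braga \cite{AB} showed how the method accounts for global anomalies. As in their article, this term means the anomalous divergence of the Noether current of an unbroken rigid symmetry, and does not refer to large gauge transformations. They gauge the symmetry with a compensating field $\chi$ and read the anomaly from the counterterm that restores the master equation. Their result holds at one loop, for Abelian symmetries of theories with a closed irreducible algebra. It was extended to non Abelian currents in \cite{ABH}, again at one loop. Anomalous Noether identities valid at all orders came later \cite{BDFR,CG}. These identities establish the structure of the anomaly but leave its higher loop terms undetermined.

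The absence of such terms is the content of the Adler Bardeen theorem. It is known for QED \cite{AdB} and for renormalizable Yang Mills theories \cite{LPS,Kraus}. L\"uscher and Weisz \cite{LW} settled the normalization of the topological charge density in dimensionally regularized QCD. For the related problem of gauge anomaly cancellation there are the algebraic arguments of \cite{PS,Bar} and Zahn's proof for renormalizable Yang Mills theories on curved space \cite{Zahn}. The broadest result we know is Anselmi's \cite{Ans}, which admits nonrenormalizable interactions and gravity. It requires an irreducible algebra that closes off shell and a variant of the Kluberg-Stern--Zuber conjecture, and it excludes local supersymmetry.

We prove here the non renormalization of global anomalies without restrictions on the gauge algebra or on power counting. As in \cite{AB}, we assume that the gauge symmetries are not anomalous, and that the rigid symmetry acts linearly and is not broken. Let $G$ be a group of constant gauge transformations fixing the vacuum, which may contain the Lorentz group. We introduce constants $u^a$ of ghost number two, one for each generator of $G$. The descent equations of the Noether current then end in an invariant polynomial $\tau(u)$, whose coefficients are those of ${\rm tr}\,F^2$, ${\rm tr}\,R^2$ and so on in the anomalous divergence. Our main result is
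\begin{equation}
\label{main}
\tau(u)=\hbar\,P(u)
\end{equation}
to all orders, where $P$ is the anomaly of the free fields. If higher form gauge fields are present, both sides may be defined only modulo certain relations, which we identify.

Several ingredients are borrowed. Descent equations and the ghost equation are used to normalize anomalies in \cite{LPS,PS,BPS}. Constants like $u^a$, and equivariant master equations, appear in \cite{BS,BCQZ}. The derivation of non renormalization from space time dependent couplings is due to Kraus \cite{Kraus}, and the view of the master equation as an odd vector field on the space of couplings is found in \cite{Bar,GKW}. The method of \cite{Kraus} needs the action to remain gauge invariant when the couplings vary, which already fails for a Chern Simons term. The new step is to drop this requirement. We make every coupling local and let the violation of the master equation define its BRST transformation. The descent is then done once, in a model that contains all the theories with given free fields, and its last term cannot depend on the couplings.

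Section (2) collects the facts we need about the renormalized master equation. In section (3) we define the anomaly coefficient, and in section (4) we prove (\ref{main}). The polynomial $P$ is identified in section (5) by means of a model with external fields. Section (6) derives the Adler Bell Jackiw equation and discusses gravity. Section (7) contains final remarks.

\section{Anomalies in the renormalized BV quantization}

We work in Minkowski space of dimension $n\geq 2$, with finitely many fields $\phi$ (ghosts and auxiliary fields included) and their antifields $\phi^\ast$. The variables are those obtained after the gauge fixing canonical transformation. In de Witt notation the quantum action is
\begin{equation}
W=S_0+I\,,\qquad S_0=\tfrac12\,\phi K\phi\,.
\end{equation}
The free action $S_0$ is Poincar\'e invariant. Its Feynman propagator $\hbar\Pi$, with $K\Pi=i$, is built from differential operators acting on scalar propagators. The functional $I$ contains everything else: interactions, antifield terms, finite counterterms and couplings to external fields.

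All quantities are formal series. To order them we use a degree $v$, equal to $1$ for $\phi$, to $2$ for $\hbar$, and to $3$ for $\phi^\ast$, for external fields and for the constants $u$. At each degree a local expression is polynomial in the variables, their derivatives and $x$. Every term of $I$ has $v\geq3$. This only excludes classical terms that are linear or quadratic in $\phi$ alone. We call an expression \emph{field independent} if it contains neither $\phi$ nor $\phi^\ast$, and write $\simeq$ for equality up to such expressions.

The linear symmetries of $S_0$ that we consider form a compact internal group times the Lorentz group. Each generator $r$ gives a functional $N=\phi^\ast r\phi$ with $(N,S_0)=0$, and a derivation $\rho=(N,\cdot\,)$.

Renormalization provides time ordered products $T$ of local functionals. They can be chosen with the following standard properties \cite{EG,DF,Hol}.
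\begin{itemize}
\item[(a)] They depend only on the functionals, so partial integration is allowed. Antifields and external fields are treated as test functions, and $T(F)=F$ for a single factor.
\item[(b)] They commute with translations and with the linear symmetries.
\item[(c)] $T(\phi(x)\otimes Y)=\hat\phi(x)\,T(Y)$, where $\hat\phi=\phi+\hbar\Pi\,\delta/\delta\phi$.
\item[(d)] They preserve the \emph{weight} $w$, equal to $1$ for $\phi$ and $\phi^\ast$ and to $2$ for $\hbar$.
\end{itemize}
Let $s_0=(S_0,\cdot\,)$. The anomalous master Ward identity \cite{BD,Hol,FR,Frob} states that, for any even local $I$ with coefficient functions of compact support,
\begin{equation}
\label{amwi}
s_0\,T\big(e^{iI/\hbar}\big)=\frac i\hbar\,T\big(\M(I)\otimes e^{iI/\hbar}\big)\,,\qquad
\M(I)=\tfrac12(W,W)+A(I)\,.
\end{equation}
Here $A(I)=O(\hbar)$ is the renormalized form of $-i\hbar\Delta W$. The $m$-linear part $\M_m(F_1,\dots,F_m)$ of $\M$ takes polynomial local functionals to a polynomial local functional. It is translation covariant and involves finitely many derivatives of the coefficient functions. Hence $\M$ makes sense without any support condition, and the quantum master equation is $\M(I)\simeq0$.

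By (b), $\M$ commutes with the linear symmetries. By (a) and (d), if $a$ counts antifields,
\begin{equation}
\label{count}
w(\M_m)-2=\sum_k\big(w(F_k)-2\big)\,,\qquad a(\M_m)=\sum_k a(F_k)-1\,.
\end{equation}
It follows that $\M_m(I,\dots,I)$ has $v\geq m$, so that $\M(I)$ is a well defined series.

The quantum BRST operator $s_I=(W,\cdot\,)+O(\hbar)$ is the derivative of $\M$ at $I$. It annihilates field independent functionals. Applying $s_0$ to (\ref{amwi}) gives the consistency condition
\begin{equation}
\label{bianchi}
s_I\,\M(I)=0\,,
\end{equation}
which holds whether or not $I$ solves the master equation. On densities we define $s_I$ by $\int f\,s_I{\cal O}=s_I\int f{\cal O}$ for all test functions $f$. It then commutes with total derivatives, and is linear over $x$ and the external fields. We extend it to local forms so that it anticommutes with $dx^\mu$ and $d$.

We will use repeatedly that a linear symmetry with constant parameter has no anomaly:
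\begin{equation}
\label{lin}
s_I N=-\rho I\qquad\hbox{for every }I\,,
\end{equation}
field independent terms included. To see this, put $Z=T(e^{iI/\hbar})$ and $\hat N=\phi^\ast r\hat\phi$. Differentiating (\ref{amwi}) in the direction $N$ and using (c), we find
\[
T\big(s_IN\otimes e^{iI/\hbar}\big)=(s_0\hat N+\hat Ns_0)Z\,.
\]
The relations $Kr+r^tK=0$ and $K\Pi=i$ give $s_0\hat N+\hat Ns_0=i\hbar\rho$. By (b) we have $i\hbar\rho Z=-T(\rho I\otimes e^{iI/\hbar})$. The map $X\mapsto T(X\otimes e^{iI/\hbar})$ is injective, so (\ref{lin}) follows.

Strictly, the density of $N$ should be multiplied in this argument by a cutoff $f$, equal to one on a ball containing the supports of $\phi$, $\phi^\ast$ and the coefficients of $I$. This adds to $s_IN$ only the quadratic functional $\phi Kfr\phi$, which is supported where $df\neq0$. It can contribute only through its double contraction, and inside the ball that contraction is $i(r\Pi+\Pi r^t)=0$.

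Finally, let $\delta$ be an odd derivation that acts only on the external fields and commutes with derivatives, and put $s=\delta+s_I$. Since $\delta\M(I)=-s_I\delta I$, eq.\ (\ref{bianchi}) gives $s(\delta I+\M(I))=\delta^2I$. Its derivative in an even direction $X$ is
\begin{equation}
\label{square}
s^2X+b_X\big(\delta I+\M(I)\big)=\delta^2X\,.
\end{equation}
Here $b_X=(X,\cdot\,)+O(\hbar)$ is the derivative of $s_I$, that is, the renormalized antibracket. Odd directions are treated by multiplying $X$ by an odd constant.

\section{Global Anomalies in General Gauge Theories}

Let $t$ be a generator of a compact internal symmetry of $S_0$. We write its functional as $N=\int\nu$, where $\nu=\phi^\ast t\phi\,d^nx$. The matrix $t$ may act on ghosts and gauge fields, as an R symmetry does in supergravity.

Let $G$ be a second group of linear symmetries, commuting with $t$. It is a compact connected group, possibly multiplied by the Lorentz group. In the applications $G$ consists of constant gauge transformations that fix the vacuum, and the Lorentz factor is present when there is gravity. Let $N_a$ be its generators. We introduce even constants $u^a$ of ghost number two and write
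\begin{equation}
N_u=u^aN_a\,,\qquad \rho_u\phi=(N_u,\phi)=u\phi-\xi^\mu\partial_\mu\phi\,,\qquad \xi^\mu=u^\mu{}_\nu x^\nu\,.
\end{equation}
For internal $G$ the vector $\xi$ vanishes. External fields, if any, are neutral under $t$ and form finite dimensional multiplets of $G$, and $\rho_u$ is extended to them.

The group acts on local forms by transforming the fields, $x$, $dx$ and $u$ linearly. Every polynomial lies in a finite dimensional, completely reducible representation, so we can always project on invariants. An invariant form is annihilated by $\rho_u+L_\xi$, where $L_\xi=d\iota_\xi+\iota_\xi d$.

By an \emph{equivariant solution} we mean an $I$ of ghost number zero, invariant under $G$ and $t$, together with a $\delta$ of ghost number one commuting with $G$, such that
\begin{equation}
\label{eqme}
\delta I+\M(I)\simeq N_u\,,\qquad \delta^2=\rho_u\ \hbox{ on external fields}\,.
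\end{equation}
We allow the constants to be taken modulo a $G$ stable ideal $\ida$, generated by homogeneous polynomials in $u$ with coefficients in $\mathbb{C}[[\hbar]]$. Without external fields and at $u=0$, eq.\ (\ref{eqme}) is the usual master equation. In Yang Mills theory the term of $I$ linear in $u$ generates a constant shift of the ghost, and the part of (\ref{eqme}) linear in $u$ plays the role of the integrated ghost equation \cite{BPS}. We show at the end of this section how ordinary solutions give equivariant ones.

Eq.\ (\ref{lin}) implies $b_XN_u=-(N_u,X)$. Inserting (\ref{eqme}) in (\ref{square}) we therefore obtain $s^2=\rho_u$ on local forms. Since $s$ is linear over $x$ and $u$, it anticommutes with $\iota_\xi$. Thus
\begin{equation}
D=s+d+\iota_\xi\qquad\hbox{satisfies}\qquad D^2=0\ \hbox{ on invariant forms}\,.
\end{equation}
The operator $D$ raises by one the total degree, which is the ghost number plus the form degree.

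We now need the algebraic Poincar\'e lemma \cite{BBH}, for local forms with polynomial dependence on $x$. It says that a closed $p$-form with $0<p<n$ is exact, that a closed $0$-form is a constant, and that an $n$-form is exact if all its Euler Lagrange derivatives vanish. Primitives can be chosen to respect the degree in each multiplet of fields, and to be invariant if the given form is.

Let $X$ be an invariant functional of ghost number $-1$ with $sX=0$. We construct an invariant form $\J$ of total degree $n-1$, whose $n$-form part is a density for $X$, such that
\begin{equation}
\label{descent}
D\J=\tau(X)\,,\qquad \tau(X)\ \hbox{a constant}\,.
\end{equation}
Start with $\J$ equal to an invariant density of $X$. The $n$-form part of $D\J$ is exact because $sX=0$. If, at a later stage, the highest part of $D\J$ has degree $p<n$, then it is closed because $D^2=0$. Whenever $p>0$ we write this part as $d\eta$ and replace $\J$ by $\J-\eta$, which lowers $p$. At $p=0$ we reach a constant.

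The constant does not depend on the choices. Indeed, let $Y$ be the difference of two solutions, so that $DY$ is constant. The $n$-form part of $Y$ is exact. If the highest part of $Y$ has degree $p<n$, it is closed. By subtracting forms $D\eta$ we can thus reduce $Y$ to a constant, and then $DY=0$.

By (\ref{lin}) and the invariance of $I$ we have $sN=0$. So $\tau(N)$ is defined. It is an invariant polynomial of degree $n/2$ in $u$, zero for odd $n$, and a priori a full series in $\hbar$. \emph{We call $\tau(N)$ the anomaly coefficient.} The top component of (\ref{descent}), $s\nu+d\J_{n-1}=0$, is the Ward identity of the conserved current, and the lower components record its failure to be gauge invariant. Sections (5) and (6) show that $\tau(N)$ is the usual coefficient in the divergence of the gauge invariant current.

\bigskip

It remains to produce equivariant solutions. Take a theory without external fields whose classical BV action $S$ begins with a quadratic part $S^{(2)}$. Let $I_0$ be a solution of $\M(I_0)\simeq0$, invariant under $G$ and $t$. Constant gauge transformations are BRST exact, $N_a=(S,X_a)$. Here $X_a$ is the ghost antifield integrated against the parameter of the transformation, completed by terms of higher degree such as those of the non minimal sector.

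It follows that $\rho_a$ acts as zero on the cohomology of $(S,\cdot\,)$. A cocycle in a non trivial irreducible representation of $G$ is a combination of its own transforms, and hence a coboundary. By expansion in $\hbar$ the same is true for $s_{I_0}$. The $N_a$ are closed by (\ref{lin}), so for the semisimple part of $G$
\begin{equation}
\label{exact}
N_a=s_{I_0}X_a^\hbar\,,\qquad X_a^\hbar=X_a+O(\hbar)\,.
\end{equation}
For Abelian factors we assume (\ref{exact}). It expresses the usual normalization in which counterterms do not change the Abelian charges. By projection we take $u^aX_a^\hbar$ invariant under $G$ and $t$.

The higher orders in $u$ follow from Kuranishi's standard construction. Let $s_\ell=(S^{(2)},\cdot\,)$ act on functionals modulo field independent ones. Choose a projection $\pi$ on representatives of its cohomology and a homotopy $h$ such that
\[
1=\pi+s_\ell h+hs_\ell\,,\qquad h^2=h\pi=\pi h=0\,.
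\]
Both can be chosen to commute with $G$ and $t$ and to preserve the polynomial degree. Put $I=I_0+u^aX_a^\hbar+Y$ and $E=\M(I)-N_u$. For $Y=0$ we have $E=O(u^2)$.

Give order $1$ to fields and antifields, $2$ to $u$ and $3$ to $\hbar$. By (\ref{count}), $s_I-s_\ell$ raises the order. The equation $Y=-h(E-s_\ell Y)$ can therefore be solved by iteration. The solution is invariant, is $O(u^2)$, and gives $hE=0$. Eqs.\ (\ref{bianchi}) and (\ref{lin}) give $s_IE=0$, so
\begin{equation}
E=\pi E+hs_\ell E=\pi E-h(s_I-s_\ell)E\,.
\end{equation}
Iterating, we see that $E$ vanishes modulo the ideal $\ida$ generated by the coefficients of $\pi E$. The coefficient of $u^k$ in $E$ has ghost number $1-2k$. We conclude:

\medskip
\noindent\emph{$I_0$ extends to an equivariant solution. The ideal $\ida$ has generators only in those degrees $k\geq2$ for which $H^{1-2k}(s_\ell|d)\neq0$.}
\medskip

These groups describe higher order conservation laws \cite{BBH,BHW}. For a linear theory of Cauchy order $q$, one has $H^{-j}(s_\ell|d)=0$ when $j>q$ \cite{BBH}. Linearized Yang Mills and Einstein theories with ordinary matter have $q=2$. So does the Rarita Schwinger field, whose equations can be solved for time derivatives and for derivatives along one spatial direction. In all these cases $\ida=0$. A non zero ideal is to be expected with a Green Schwarz two form, since ${\rm tr}\,F^2$ is then already the differential of an invariant form.

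\section{Local Couplings and Non Renormalization}

We now construct an equivariant solution from which all others are obtained by substitution. It depends only on $S_0$, $G$, $t$ and the time ordered products.

A density of degree $k\geq1$ in $\phi,\phi^\ast$ corresponds to a polynomial in $k$ momenta. Such a polynomial is uniquely a polynomial in the total momentum $p$ and the relative momenta $p_j-p/k$. Let $\{{\cal O}_i\}$ be a homogeneous basis of the $t$ invariant densities that depend only on the relative momenta (the balanced fields of \cite{DF}), arranged in finite multiplets of $G$. Up to field independent terms, every $t$ invariant local functional has a unique expression $\sum_i\int f^i{\cal O}_i$.

For each $i$ we introduce an external field $g^i(x)$, with the parity of ${\cal O}_i$ and the opposite ghost number, transforming in the dual representation. We put
\begin{equation}
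I_g=\sum_i\int d^nx\;g^i(x)\,{\cal O}_i(x)\,.
\end{equation}
All ghost numbers occur, and no gauge invariance is imposed. Both $\M(I_g)$ and $N_u$ are $t$ invariant. The equation
\begin{equation}
\label{univ}
\delta I_g\simeq N_u-\M(I_g)
\end{equation}
therefore \emph{defines} each $\delta g^i$ as a local expression in the $g^j$, $u$ and $x$. Using (\ref{bianchi}) and (\ref{lin}),
\begin{equation}
\delta^2I_g\simeq s_{I_g}\delta I_g=s_{I_g}N_u=-(N_u,I_g)\,.
\end{equation}
Since $I_g$ is invariant when fields and couplings transform together, this says that $\delta^2g^i=\rho_ug^i$. Thus $(I_g,\delta)$ satisfies (\ref{eqme}) with $\ida=0$.

There are infinitely many external fields here, so we must specify the forms. We take formal series whose part of each multidegree in the multiplets of couplings is a polynomial. Since every $\M_m$ is polynomial, a given multidegree occurs in $\delta g^i$ for only finitely many $i$. Hence $s$ is defined on these series. The Poincar\'e lemma holds in each multidegree, and the descent of section (3) applies to $N$. It gives $D\J_g=\tau_g$.

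The constant $\tau_g$ contains no $g^i$, because the $g^i$ are fields and a closed $0$-form cannot depend on any field. To find its dependence on $\hbar$, we extend the two gradings by
\begin{equation}
w(g^i)=2-w({\cal O}_i)\,,\quad a(g^i)=-a({\cal O}_i)\,,\quad a(u)=-2\,,\quad a(dx)=-1\,,
\end{equation}
all other new values being zero. By (\ref{count}), $I_g$ has $(w,a)=(2,0)$, while $\M(I_g)$ and $N_u$ have $(w,a)=(2,-1)$. So $D$ preserves $w$ and lowers $a$ by one. We can then choose $\J_g$ with the same gradings as $\nu$, namely $(w,a)=(2,1-n)$. It follows that $\tau_g$ has weight two. It is built from $u$, of weight zero, and $\hbar$, of weight two. Therefore
\begin{equation}
\label{univdesc}
D\J_g=\hbar\,P(u)\,,
\end{equation}
with $P$ a polynomial independent of $\hbar$.

Now let $(I,\delta)$ be any equivariant solution, and write $I\simeq\sum_i\int\bar g^i{\cal O}_i$. The $\bar g^i$ may depend on $\hbar$, $u$, $x$ and the external fields of that solution. Consider the substitution $g^i\to\bar g^i$. It commutes with $d$, $\iota_\xi$ and $G$, and takes $s_{I_g}$ to $s_I$. Comparison of (\ref{eqme}) with (\ref{univ}) shows that it takes $\delta g^i$ to $\delta\bar g^i$. It therefore commutes with $D$.

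We must check that the substitution converges on $\J_g$. Consider a term containing $g^{i_1},\dots,g^{i_m}$, possibly differentiated. The values of $w$ and $a$ imply that its remaining factor has
\[
v\geq\sum_k\big(v({\cal O}_{i_k})-2\big)+4-2n\,.
\]
Let $v_i\geq3$ be the lowest degree occurring in $\bar g^i{\cal O}_i$. After the substitution the term has $v\geq\sum_k(v_{i_k}-2)+4-2n$. Only finitely many $v_i$ lie below any bound, so only finitely many multidegrees contribute at each degree. The same estimate, lowered by two, holds for the terms of $D\J_g$. All the sums involved are thus finite at each degree.

The substitution does not change $\nu$ or the right hand side of (\ref{univdesc}). It gives a solution of (\ref{descent}) for $N$ in the theory $I$. By the uniqueness of $\tau$, we have proved our main result:

\medskip
\noindent\emph{There is an invariant polynomial $P$, independent of the interaction, such that every equivariant solution has}
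\begin{equation}
\label{theorem}
\tau(N)=\hbar\,P(u)\qquad({\rm mod}\ \ida)\,.
\end{equation}
\emph{In particular, neither higher loops nor invariant counterterms can change the anomaly coefficient.}
\medskip

The gauge algebra played no role. For a Chern Simons term, for instance, (\ref{univ}) contains a term proportional to the derivative of its coupling. That term is absorbed in the transformation of another coupling, and disappears when constant values are substituted.

For a non Abelian linear group commuting with $G$, eq.\ (\ref{theorem}) applies to each generator. We can also say something about nonlinear symmetries. Let $X$ and $X'$ be invariant cocycles of $s$ with ghost number $-1$, and let $\epsilon$ be an odd constant. Then $I+\epsilon X$ also satisfies (\ref{eqme}). The term linear in $\epsilon$ of $D^2=0$ says that $b_X$ commutes with $D$. Applying $b_X$, which annihilates constants, to the descent of $X'$ gives
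\begin{equation}
\tau(b_XX')=0\,.
\end{equation}
So $\tau$ vanishes on commutators. It also vanishes on coboundaries, for which $\J$ can be taken $D$ exact. It is therefore zero on any semisimple algebra of such unbroken symmetries, even one that acts nonlinearly and closes only on shell.

\section{External Field Model}

By (\ref{theorem}), $P$ can be computed from any one solution with $\ida=0$. We choose the free fields minimally coupled to an external gauge field $A$ for $G$. If $G$ contains the Lorentz group we add an external vielbein, and $A$ includes its spin connection. Let $C$ be the external ghost with values in the Lie algebra of $G$, and $c^\mu$ the external diffeomorphism ghost, which is absent for internal $G$.

Let $\gamma$ be the ordinary BRST operator of these local transformations. On $\phi$ and $\phi^\ast$ it is generated by a quadratic functional $N_c$, with $\gamma\phi=(N_c,\phi)=c^\mu\partial_\mu\phi-C\phi$. We take
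\begin{equation}
W=S_0^{\rm cov}+N_c\,,\qquad \delta=\gamma+i_u\ \hbox{ on external fields}\,,
\end{equation}
where $S_0^{\rm cov}$ is the minimally coupled action, and $i_u$ acts only through $i_uC=-u$ and $i_uc^\mu=-\xi^\mu$.

Then $\delta^2=\rho_u$. The invariance of $S_0^{\rm cov}$ and $\gamma^2=0$ give $\delta I+\frac12(W,W)=i_uN_c=N_u$. All vertices have weight two, so by (\ref{count}) the term $A(I)=O(\hbar)$ is field independent. Hence (\ref{eqme}) holds.

This is the setting of the standard one loop calculations \cite{Fuj,AGW,BZ}, whose result we quote. After a local function of the external fields is added to it, the renormalized Noether current $j$ is covariant. Its divergence is $\hbar{\cal A}(F)$ up to contact terms. Here $F$ is the curvature of $A$, Riemann tensor included, and ${\cal A}$ is an invariant polynomial of degree $m=n/2$. For Weyl fermions of charges $q$ and chiralities $\Gamma=\pm1$,
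\begin{equation}
\label{index}
{\cal A}=\pm\Big[\hat A(R)\;{\rm tr}\big(\Gamma q\,e^{iF_{\rm int}/2\pi}\big)\Big]_n\,,
\end{equation}
where the overall sign depends on the conventions for the orientation and for $j$.

Let a tilde denote the replacement $dx^\mu\to dx^\mu+c^\mu$. This combination is annihilated by $i_u+\iota_\xi$. The covariance of $j$ and its Ward identity combine into
\begin{equation}
\label{cov}
D(\tilde\nu+\tilde\jmath\,)=\hbar\,{\cal A}(\tilde F)\,.
\end{equation}
For internal $G$ this is just $sj=0$ and $s\nu+dj=\hbar{\cal A}(F)$.

Put $B=\tilde A+C$. The usual formula $(\gamma+d)B+B^2=\tilde F$ becomes
\begin{equation}
DB+B^2=\tilde F-u\,,\qquad\hbox{and hence}\qquad D^2B=[u,B]\,.
\end{equation}
The family $F_\lambda=u+\lambda DB+\lambda^2B^2$ runs from $u$ to $\tilde F$ and obeys $DF_\lambda+\lambda[B,F_\lambda]=0$. Its derivative is $DB+\lambda[B,B]$. For any invariant polynomial $P'$ of degree $m$, the Chern Weil argument then gives
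\begin{equation}
\label{cw}
P'(\tilde F)=P'(u)+DQ\,,\qquad Q=m\int_0^1d\lambda\;P'(B,F_\lambda,\dots,F_\lambda)\,.
\end{equation}
The form $Q$ has total degree $n-1$ and contains no variable of negative ghost number. So it has no $n$-form part. Taking $P'={\cal A}$, we see that $\tilde\nu+\tilde\jmath-\hbar Q$ solves (\ref{descent}) with constant $\hbar{\cal A}(u)$. Therefore
\begin{equation}
P={\cal A}\,.
\end{equation}
The polynomial in (\ref{theorem}) is the one loop anomaly of the gauge fixed free fields, with the curvature replaced by $u$.

\section{Adler Bell Jackiw Anomaly}

We return to dynamical gauge fields, and take $\ida=0$. Eq.\ (\ref{cw}) shows how a characteristic form is normalized: it differs from the number $P'(u)$ by $DQ$, where $Q$ has no $n$-form part. This condition keeps its meaning after renormalization, because a number needs no normalization.

Suppose then that a renormalized current, given by an invariant form $Y$ with $n$-form part $\nu$, obeys
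\begin{equation}
\label{general}
DY=P'(u)+DQ
\end{equation}
with $Q$ invariant and without $n$-form part, and with $P'$ allowed to depend on $\hbar$. Then $Y-Q$ solves (\ref{descent}), and (\ref{theorem}) forces $P'=\hbar P$. This holds in every gauge theory.

For Yang Mills theories we can go further and construct strictly gauge invariant operators. We allow any compact gauge group, any matter, arbitrary higher dimensional vertices and Chern Simons terms. We take for $G$ the connected subgroup that fixes the vacuum, assume that $t$ acts only on matter, and use an invariant linear gauge. Classically $(X_a,X_b)=0$. In the solution of section (3), the only classical effect of $u$ on the minimal sector is then to shift the ghosts of $G$, so (\ref{cw}) holds at $\hbar=0$.

We first show that
\begin{equation}
\label{vanish}
H^k(s)=0\quad\hbox{for }k>0\,,\quad\hbox{on invariant local forms}\,.
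\end{equation}
Give order $1$ to fields, antifields and $u$, and order $3$ to $\hbar$. By (\ref{count}), $s=\sigma+\dots$, where $\sigma$ is a nilpotent derivation acting linearly on the variables and the other terms raise the order. The variables of positive ghost number are $u$, the ghosts and the derivatives of the ghosts. The derivatives of the ghosts are $\sigma$ variations of the gauge fields and their derivatives. The ghosts of broken generators are variations of Goldstone fields. The remaining ghosts are mapped one to one on the $u^a$. So $\sigma$ has no cohomology in positive ghost number on linear functions. By the K\"unneth formula it has none on polynomials. Projection on invariants and iteration in the order give (\ref{vanish}).

Given $P$, we can now solve successively for $p$-forms $Q_p$ the equations
\begin{equation}
\label{ladder}
sQ_0=-P(u)\,,\qquad sQ_p=-dQ_{p-1}\quad(1\leq p\leq n-1)\,.
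\end{equation}
Indeed each right hand side is $s$ closed and has ghost number $n-p>0$. Applying the same argument to the terms of order $\hbar$ and higher, we can arrange that the classical limit of $Q=\sum Q_p$ is the form in (\ref{cw}). We define
\begin{equation}
[P(F)]=dQ_{n-1}=P(F)+O(\hbar)\,.
\end{equation}
This operator is $s$ closed and equals $P(u)+DQ$. By (\ref{vanish}), two solutions of (\ref{ladder}) differ by a $D$ exact form plus an $s$ closed $(n-1)$-form. Hence $[P(F)]$ is unique up to the divergence of a gauge invariant current. This is the counterpart, for all these theories, of the property found for QCD in \cite{LW}.

Next put $Y=\J+\hbar Q$, so that $DY=\hbar[P(F)]$ by (\ref{theorem}). If the lowest part of $Y$ has form degree $p\leq n-2$, it is $s$ closed and has ghost number $n-1-p>0$. We write it as $s\eta$ and replace $Y$ by $Y-D\eta$, which does not change the $n$-form part. After finitely many steps $Y=\nu+J$, with $J$ an $(n-1)$-form. We have shown that, to all orders,
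\begin{equation}
\label{abj}
dJ+s\nu=\hbar\,[P(F)]\,,\qquad sJ=0\,,\qquad s[P(F)]=0\,.
\end{equation}
At $u=0$ this is the Adler Bell Jackiw equation, since the insertion of $s\nu$ produces only the contact terms of the Ward identity. For $N_f$ Dirac fermions in four dimensions, (\ref{index}) gives $P(F)=\pm N_f\,{\rm tr}F\wedge F/4\pi^2$, whatever invariant vertices are added. In odd dimensions $P=0$, and there is always a conserved gauge invariant current.

If $I$ is Poincar\'e invariant, the operators in (\ref{abj}) can be chosen without explicit dependence on $x$. In the descent of section (4), $x$ is needed only to integrate constant $p$-forms with $p>0$. There is no constant term in $s\nu$, and Lorentz invariance excludes such forms for $0<p<n$. The proof of (\ref{vanish}) does not use $x$.

We can now state the result in the language of \cite{AB,ABH}. Put $u=0$ and introduce external fields $\chi$ and $\zeta$ with $\delta\chi=\zeta$. With $X=\int\chi\nu$, solve as a series in $\chi$ and $\zeta$ the equation
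\begin{equation}
\frac{dI_\lambda}{d\lambda}=(\delta+s_{I_\lambda})X\,,
\end{equation}
starting from the original $I$ at $\lambda=0$. By (\ref{square}), the quantity $E=\delta I_\lambda+\M(I_\lambda)$ satisfies $dE/d\lambda=\pm b_XE$. It is field independent at $\lambda=0$ and so remains field independent. Thus $I_{\lambda=1}$ solves the master equation to all orders. This step works for any gauge algebra and any number of non commuting generators. At $\hbar=0$ it rotates the fields by the compensator, as in \cite{AB}. The term linear in $\chi$ is
\begin{equation}
\int\chi\,s\nu=\int\chi\,\big(-dJ+\hbar[P(F)]\big)\,.
\end{equation}
The counterterm linear in $\chi$ found in \cite{AB} is therefore exact, once $P(F)$ is read as the operator $[P(F)]$.

With dynamical gravity, (\ref{vanish}) fails because of the translation ghosts, and one does not expect strictly invariant local currents. The statements that remain are (\ref{theorem}) and its consequence for (\ref{general}), with the Lorentz group included in $G$. They show that graviton loops do not correct the coefficients of ${\rm tr}\,F^2$ and ${\rm tr}\,R^2$.

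As an example with an open algebra, take four dimensional $N=1$ supergravity without auxiliary fields, with $N_V$ vector multiplets and with chiral multiplets of R charges $r_i$. Assume a flat R invariant vacuum and an invariant solution of the master equation. At one loop the gravitino and its ghosts count as $-21$ Weyl fermions \cite{CD}. In units of one Weyl fermion of unit charge, the coefficient of ${\rm tr}\,R^2$ for the R current is then
\begin{equation}
-21+N_V+\sum_i(r_i-1)
\end{equation}
to all orders.

\section{Conclusions}

We have shown that the global anomaly of a linear rigid symmetry is fixed by the free fields in any local gauge theory that satisfies the equivariant master equation. Constant ghosts alone miss the anomaly, as noted in \cite{AB}. This same fact, in the form (\ref{lin}), is what protects it from corrections when it is applied with arbitrary local couplings. The proof of (\ref{theorem}) uses no gauge invariant regulator, no renormalization group equation and no classification of the BRST cohomology.

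The results are perturbative and refer to expansions around flat space. We assumed that the gauge anomalies cancel, and took the one loop value of $P$ from the literature. In gravitational theories we determined the coefficient, but did not construct a covariant renormalized current analogous to $J$.

Some condition on the rigid symmetry is necessary. For the shift symmetry of an axion $\alpha$, the counterterm $\hbar^L\int\alpha\,F\wedge F$ changes the coefficient at order $L$. Dilatations are also outside our argument, since renormalization does not commute with them. For a nonlinear symmetry that fixes the vacuum and is not a combination of linear ones and commutators, we do not know whether higher loops can contribute.

\begin{thebibliography}{99}
\bibitem{BV} I. A. Batalin and G. A. Vilkovisky, Phys. Lett. B102 (1981) 27.
\bibitem{TPN} W. Troost, P. van Nieuwenhuizen and A. Van Proeyen, Nucl. Phys. B333 (1990) 727.
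\bibitem{BD} F. Brennecke and M. D\"utsch, Rev. Math. Phys. 20 (2008) 119, arXiv:0705.3160.
\bibitem{Hol} S. Hollands, Rev. Math. Phys. 20 (2008) 1033.
\bibitem{FR} K. Fredenhagen and K. Rejzner, Commun. Math. Phys. 317 (2013) 697.
\bibitem{Frob} M. B. Fr\"ob, Commun. Math. Phys. 372 (2019) 281, arXiv:1803.10235.
\bibitem{AB} R. Amorim and N. R. F. Braga, Phys. Rev. D57 (1998) 1225, hep-th/9612118.
\bibitem{ABH} R. Amorim, N. R. F. Braga and M. Henneaux, hep-th/9804022.
\bibitem{BDFR} R. Brunetti, M. D\"utsch, K. Fredenhagen and K. Rejzner, arXiv:2108.13336 and arXiv:2210.05908.
\bibitem{CG} K. Costello and O. Gwilliam, \emph{Factorization Algebras in Quantum Field Theory}, Vol. 2, Cambridge University Press, 2021.
\bibitem{AdB} S. L. Adler and W. A. Bardeen, Phys. Rev. 182 (1969) 1517.
\bibitem{LPS} C. Lucchesi, O. Piguet and K. Sibold, Int. J. Mod. Phys. A2 (1987) 385.
\bibitem{Kraus} E. Kraus, hep-th/0211084.
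\bibitem{LW} M. L\"uscher and P. Weisz, arXiv:2103.15440.
\bibitem{PS} O. Piguet and S. P. Sorella, Nucl. Phys. B381 (1992) 373; B395 (1993) 661.
\bibitem{Bar} G. Barnich, hep-th/9805030; Phys. Rev. D62 (2000) 045007, hep-th/0003135.
\bibitem{Zahn} J. Zahn, arXiv:2209.02393.
\bibitem{Ans} D. Anselmi, Phys. Rev. D91 (2015) 105016, arXiv:1501.07014.
\bibitem{BPS} A. Blasi, O. Piguet and S. P. Sorella, Nucl. Phys. B356 (1991) 154.
\bibitem{BS} L. Baulieu and M. Schaden, Int. J. Mod. Phys. A13 (1998) 985.
\bibitem{BCQZ} F. Bonechi, A. S. Cattaneo, J. Qiu and M. Zabzine, J. Geom. Phys. 154 (2020) 103720.
\bibitem{GKW} D. Gaiotto, J. Kulp and J. Wu, arXiv:2403.13049.
\bibitem{EG} H. Epstein and V. Glaser, Ann. Inst. H. Poincar\'e A19 (1973) 211.
\bibitem{DF} M. D\"utsch and K. Fredenhagen, Rev. Math. Phys. 16 (2004) 1291.
\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, Commun. Math. Phys. 174 (1995) 57; Phys. Rept. 338 (2000) 439.
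\bibitem{BHW} F. Brandt, M. Henneaux and A. Wilch, Nucl. Phys. B510 (1998) 640.
\bibitem{Fuj} K. Fujikawa, Phys. Rev. Lett. 42 (1979) 1195; Phys. Rev. D21 (1980) 2848.
\bibitem{AGW} L. Alvarez-Gaum\'e and E. Witten, Nucl. Phys. B234 (1984) 269.
\bibitem{BZ} W. A. Bardeen and B. Zumino, Nucl. Phys. B244 (1984) 421.
\bibitem{CD} S. M. Christensen and M. J. Duff, Phys. Lett. B76 (1978) 571; N. K. Nielsen, M. T. Grisaru, H. R\"omer and P. van Nieuwenhuizen, Nucl. Phys. B140 (1978) 477.
\end{thebibliography}

\end{document}
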